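\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Pos}{{\mathcal P}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf A Sharp Hodge Index Theorem\\ for Families of Flag Varieties}
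\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective variety fibred over a curve, with
general fibre a flag variety and arbitrary special fibres. We prove that a
relatively ample class on $X$ satisfies hard Lefschetz and the Hodge-Riemann
relations in all degrees if and only if its height is positive. Such a class
need not be nef, but it becomes ample after a base change and a deformation.
The result is applied to a degeneration of a product of grassmannians, where it
gives a sharp Riesz rearrangement inequality for representations of $GL_n$.
\end{abstract}

\section{Introduction}

The standard conjectures of Arakelov theory predict that the arithmetic Chow
ring of a variety over $\Spec\Z$ behaves like the cohomology ring of a complex
projective manifold. In the form proposed by Gillet and Soul\'e [GS], they ask
that multiplication by a sufficiently positive hermitian line bundle satisfy a
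hard Lefschetz theorem and a Hodge index inequality in every codimension.

The inequality holds in codimension one [Mo]. In higher codimension the test
cases have been varieties whose arithmetic Chow rings can be written down, such
as the grassmannians treated in [T]. For the standard metrics, K\"unnemann [Ku]
proved the conjectures for projective space, and Kresch and Tamvakis [KT]
proved them for grassmannians of lines. For any variety with a cellular
decomposition they hold once the metric has been scaled by a small enough
constant ([KM], [Ta]).

It is natural to ask how much scaling is needed. Scaling the metric adds a
multiple of a fibre to the polarization, so the question makes sense for a
complex projective manifold $X$ of dimension $d+1$ fibred over a curve. Let
$\eps$ be the class of a fibre, and define the {\em height} of a relatively
ample class $\ell$ by
\[
h(\ell)=\frac{\ell^{d+1}}{(d+1)\,\ell^d\eps}.
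\]
Hodge theory applies to $\ell+c\eps$ as soon as this class is ample. On the
other hand, the Hodge index inequality in degree zero requires $c>-h(\ell)$.
Between these two bounds there is usually an interval of classes which are
negative on some curves.

Our goal is to show that when the general fibre is a flag variety, the
condition in degree zero is the {\em only} one. Every relatively ample class of
positive height satisfies hard Lefschetz and the Hodge-Riemann relations on all
of $H^*(X)$, and the mixed versions hold too (Theorem \ref{hodge}). Nothing is
assumed about the special fibres. The reason is geometric: such a class is
ample on a deformation of a finite cover of $X$ (Theorem \ref{deform}). The
statement already fails when the general fibre is a plane blown up at one
point.

For flag bundles without degenerate fibres one can see this by deforming the
underlying principal bundle. Other extensions of the Hodge-Riemann relations
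concern semismall or nef classes and bundles ([dCM], [LZ]), or forms with a
pointwise positivity property [X]. Height inequalities of codimension one type
for relatively nef line bundles are proved in [Z]. We do not know of an earlier
result in higher codimension, for families with arbitrary special fibres, in
which ampleness along the base is replaced by one numerical inequality.

Two ideas in the proof come from elsewhere. Faltings and W\"ustholz [FW] pass
to a covering curve in order to force destabilizing subbundles to be constant,
and we use a variant of their device. Twisting an object until its minimum
reaches its height is the principle behind the Minkowski-Hlawka theorem and its
version over $\ov{\mathbb Q}$ in [GR].

Our main application is an inequality of a different kind. There is a
degeneration of a product of two grassmannians whose cohomology ring has
relations of the same shape as those found in [T] for the Arakelov Chow ring.
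For this family, hard Lefschetz in the sharp range determines the largest
eigenvalue of an explicit operator on a tensor product of exterior powers
(Theorem \ref{riesz}). This is a many-particle quantum form of the Riesz
rearrangement inequality on the sphere.

We stress that our theorems are over the function field of a complex curve. We
have not proved their analogue over $\Spec\Z$, even for grassmannians; the last
remark of the paper explains what is missing.

The contents are arranged as follows. Section \ref{vb} collects some facts
about vector bundles on curves. In \S\ref{mod} we make a bundle of positive
degree ample by modifying it on a cover, and in \S\ref{glue} we carry out the
same modification on a family of flag varieties. The Hodge index theorem is
deduced in \S\ref{hit}. In \S\ref{grass} we compute the cohomology ring of the
degenerating product of grassmannians, and \S\ref{rearr} contains the
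rearrangement inequality.

\section{Vector bundles on curves}
\label{vb}

Curves will be smooth, projective and connected over $\C$. Let $C$ be a curve
with function field $K$, and $W$ a vector bundle of rank $n$ on $C$ with
generic fibre $V$ and slope $\mu(W)=\deg W/n$. We write $\PP(W)$ for the bundle
of one dimensional quotients; $W$ is {\em ample} if $\OO(1)$ is ample on
$\PP(W)$. By a theorem of Hartshorne ([H], Theorem 2.4), $W$ is ample if and
only if each of its non-zero quotient bundles has positive degree.

For $c\in C$ and $0\neq w\in\Lambda^kV$, let $\ord_c(w)$ be the order of
vanishing at $c$ of $w$, viewed as a rational section of $\Lambda^kW$.
Subbundles of $W$ correspond to $K$-subspaces $A\subset V$. If $w$ spans the
top exterior power of $A$, the degree of the subbundle is
\begin{equation}
\label{degree}
\delta(A)=\sum_{c\in C}\ord_c(w).
\end{equation}
The function $\delta$ is bounded above, $\delta(0)=0$, and
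\begin{equation}
\label{super}
\delta(A)+\delta(A')\leq\delta(A+A')+\delta(A\cap A'),
\end{equation}
because saturating the sum of two subbundles does not lower its degree. The
following is the usual argument for the existence of a maximal destabilizing
subbundle.

\begin{prop}
\label{maximal}
Let $\delta'$ be an integer valued function on the subspaces of $V$ which is
bounded above, vanishes at $0$ and satisfies {\em (\ref{super})}. Let $\mu'$ be
the maximum of $\delta'(A)/\dim A$ for $A\neq0$. Then among the subspaces with
$\delta'(A)=\mu'\dim A$ there is one which contains all the others.
\end{prop}
\pf The function $\delta'(A)-\mu'\dim A$ is nowhere positive and satisfies
(\ref{super}). If it vanishes at $A$ and $A'$, it therefore vanishes at $A+A'$.
Take a zero of maximal dimension.
\done

The next result says that a cover of large genus creates no new subbundles of
high degree.

\begin{prop}
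\label{cover}
Fix a prime $N$ and a real number $\beta$. If $\pi:D\ra C$ is a morphism of
curves of degree $N$ and the genus of $D$ is sufficiently large, then every
subbundle of $\pi^*W$ of degree at least $-\beta$ is the pullback of a
subbundle of $W$.
\end{prop}
\pf Choose a basis of $V$ and an effective divisor $M$ on $C$ such that
$W\subset\OO(M)^{\oplus n}$. The Pl\"ucker coordinates of a subbundle of
$\pi^*W$ of degree at least $-\beta$ are then sections of a line bundle on $D$
of degree at most $Nn\deg M+\beta$. Suppose the subbundle is not a pullback.
Then some ratio $u$ of two coordinates does not lie in $K$, and since $N$ is
prime, $K(u)$ is the function field of $D$. Castelnuovo's inequality ([St],
Theorem 3.11.3), applied to the subfields $K$ and $\C(u)$, gives
\[
\mbox{genus}(D)\leq N\,\mbox{genus}(C)+(N-1)(\deg u-1).
\]
As $\deg u\leq Nn\deg M+\beta$, this bounds the genus of $D$.
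\done

Given a finite set $\Sigma\subset C$, there are covers of degree $N$ and
arbitrarily large genus which are unramified over $\Sigma$. To get one, adjoin
to $K$ an $N$-th root of a function which is a unit at the points of $\Sigma$
and has many simple zeroes.

\section{Making a vector bundle ample}
\label{mod}

Throughout this section $\xi_1,\ldots,\xi_q$ are nilpotent endomorphisms of
$V$ with no common invariant $K$-subspace other than $0$ and $V$. Let
$U\subset C$ be a non-empty open set over which they are endomorphisms of $W$,
and put $\Sigma=C\setminus U$.

For $m\geq1$ and $s\in T_m=\C^{mq}$ define
\begin{equation}
\label{word}
g(s)=\exp(s_1\xi_1)\exp(s_2\xi_2)\cdots\exp(s_{mq}\xi_{mq}),
\end{equation}
where the indices on $\xi$ are read modulo $q$. This is an automorphism of
$W|_U$, so $\ord_c(g(s)w)=\ord_c(w)$ for $c\in U$.

There is an integer $b$, depending on $m$, with the following property. For
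every $k$ and every $c\in\Sigma$, the matrix entries of $\Lambda^kg(s)^{\pm1}$
in a local frame of $\Lambda^kW$ at $c$ are polynomials in $s$ of degree at
most $b$, whose coefficients have poles of order at most $b$ at $c$. In
particular
\begin{equation}
\label{bound}
|\ord_c(g(s)w)-\ord_c(w)|\leq b.
\end{equation}
Now expand the coordinates of $g(s)w$ as Laurent series at $c$, and take a
coefficient of lowest order which is not identically zero in $s$. We obtain:

\medskip
\noindent
($*$) For each $c\in\Sigma$ and $w\neq0$ there is a non-zero complex polynomial
of degree at most $b$ on $T_m$, away from whose zeroes the function
$s\mapsto\ord_c(g(s)w)$ takes its minimum value.

\medskip
For a subspace $A\subset V$ put
\[
\delta_m(A)=\min_{s\in T_m}\delta(g(s)A).
\]
By (\ref{degree}) and ($*$), the minimum is attained on a dense Zariski open
subset of $T_m$.

\begin{prop}
\label{generic}
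If $m$ is sufficiently large, then $\delta_m(A)\leq\mu(W)\dim A$ for every
subspace $A\subset V$.
\end{prop}
\pf Given $A$ and $A'$, a general $s$ computes $\delta_m$ on the four subspaces
in (\ref{super}) at once. Hence Proposition \ref{maximal} applies to
$\delta_m$. Let $\mu_m$ be the maximal slope and $A_m\neq0$ the largest
subspace attaining it.

Since we may set some of the $s_i$ equal to zero, $\delta_{m+1}\leq\delta_m$.
The $\mu_m$ thus form a non-increasing sequence in $\frac1{n!}\Z$. It is
bounded below by $\mu(W)$, because $\delta_m(V)=\deg W$. So $\mu_m$ has a
constant value $\mu$ for large $m$. For such $m$ we have
\[
\delta_m(A_{m+1})\geq\delta_{m+1}(A_{m+1})=\mu\dim A_{m+1},
\]
whence $A_{m+1}\subset A_m$. Therefore $A_m$ is a fixed subspace $A$ for all
large $m$.

If $s\in T_m$ and $t\in\C$, then $g(s)\exp(t\xi_i)=g(s')$ for some
$s'\in T_{m+1}$. It follows that
\[
\delta_m(\exp(t\xi_i)A)\geq\delta_{m+1}(A)=\mu\dim A,
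\]
so $\exp(t\xi_i)A\subset A_m=A$ for all $t$ and $i$. Thus $A$ is invariant
under every $\xi_i$. We conclude that $A=V$ and $\mu=\mu(W)$.
\done

Let $\pi:D\ra C$ be a cover of degree $N$, unramified over $\Sigma$. Divide
$\pi^{-1}(\Sigma)$ into sets $\Sigma_1,\ldots,\Sigma_N$, each mapping
bijectively to $\Sigma$, and put
\[
D_0=\pi^{-1}(U),\qquad D_j=D_0\cup\Sigma_j\quad(1\leq j\leq N).
\]
For $\sigma=(s^1,\ldots,s^N)\in T_m^N$ write $g_j=g(s^j)$. We define a vector
bundle $W_\sigma$ on $D$ by
\[
W_\sigma|_{D_j}=g_j^{-1}(\pi^*W)|_{D_j}\qquad(1\leq j\leq N),
\]
as a subsheaf of the sheaf of rational sections of $\pi^*W$. These
prescriptions all agree with $\pi^*W$ on $D_0$.

\begin{thm}
\label{ample}
Assume that $\deg W>0$. Choose in turn a sufficiently large $m$, a sufficiently
large prime $N$, a general point $\sigma\in T_m^N$, and a cover $D$ as above of
sufficiently large genus. Then $W_\sigma$ is ample.
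\end{thm}
\pf Subbundles of $W_\sigma$ and of $\pi^*W$ both correspond to subspaces $A'$
of $V\otimes_K\C(D)$. Denote their degrees by $\delta_\sigma(A')$ and
$\delta_\pi(A')$ respectively. If $w$ spans the top exterior power of $A'$,
then (\ref{degree}) gives
\begin{equation}
\label{compare}
\delta_\sigma(A')=\delta_\pi(A')+
\sum_{j=1}^N\sum_{z\in\Sigma_j}\bigl(\ord_z(g_jw)-\ord_z(w)\bigr),
\end{equation}
where the orders are taken with respect to $\pi^*W$.

Suppose first that $A'$ comes from a subspace $A\subset V$. Then
$\delta_\pi(A')=N\delta(A)$. As $\pi$ is unramified over $\Sigma$, the inner
sum in (\ref{compare}) equals $\delta(g_jA)-\delta(A)$, and so
\[
\delta_\sigma(A')=\sum_{j=1}^N\delta(g_jA).
\]
In particular $\deg W_\sigma=N\deg W>0$.

Let $\nu$ be the dimension of the space of polynomials of degree at most $b$ on
$T_m$. Since $\sigma$ is general, no non-zero polynomial in this space vanishes
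at $\nu$ of the points $s^j$. By ($*$), whatever $A$ may be, we have
$\delta(g_jA)=\delta_m(A)$ for all but at most $\nu|\Sigma|$ values of $j$. For
the remaining values, (\ref{bound}) shows that the two numbers differ by at
most $2b|\Sigma|$. Proposition \ref{generic} now gives
\[
\delta_\sigma(A')\leq N\mu(W)\dim A+2b\nu|\Sigma|^2.
\]
If $A\neq V$, the corresponding quotient of $W_\sigma$ therefore has degree at
least $N\mu(W)-2b\nu|\Sigma|^2$. The constants $b$ and $\nu$ do not depend on
$N$, so this is positive when $N$ is large.

Suppose next that $A'$ does not come from $V$. Proposition \ref{cover} with
$\beta=Nb|\Sigma|$ gives $\delta_\pi(A')<-Nb|\Sigma|$. The estimate
(\ref{bound}) remains valid at the points of $\pi^{-1}(\Sigma)$, so
$\delta_\sigma(A')<0$ by (\ref{compare}). The quotient again has positive
degree, and Hartshorne's theorem finishes the proof.
\done

\section{Regluing the special fibres}
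\label{glue}

By a {\em family of flag varieties} we mean a surjective morphism $f:X\ra C$
from a smooth connected complex projective variety to a curve, whose generic
fibre $X_K$ becomes isomorphic over $\ov K$ to the quotient of a semisimple
group by a parabolic subgroup. The special fibres may be singular, reducible or
non-reduced. Let $d\geq1$ be the dimension of the fibres and
$\eps\in H^2(X,\R)$ the class of a fibre.

A class $\ell\in NS(X)_\R$ is {\em relatively ample} if $\ell+c\eps$ is ample
for large $c$. For the class of a line bundle, this means that the bundle is
ample on every fibre. We define the open cone
\[
\Pos(X)=\{\ell\in NS(X)_\R\ :\ \ell\mbox{ is relatively ample and }
\ell^{d+1}>0\}.
\]

\begin{thm}
\label{deform}
Let $f:X\ra C$ be a family of flag varieties and
$\ell_1,\ldots,\ell_k\in\Pos(X)$. There exist a cover $D\ra C$ for which
$X_D=X\times_CD$ is smooth and connected, and a smooth proper morphism
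$\Y\ra T$ to an affine space, with fibre $Y_0=X_D$ over the origin, having the
following property. For some $\sigma\in T$ the fibre $Y_\sigma$ is projective
and the map
\[
H^*(X,\R)\longrightarrow H^*(X_D,\R)\simeq H^*(Y_\sigma,\R)
\]
sends each $\ell_i$ to an ample class.
\end{thm}
\pf Every element of the open cone $\Pos(X)$ is a positive linear combination
of finitely many rational elements. We may therefore assume that
$\ell_i=c_1(L_i)$ for line bundles $L_i$, and we are free to replace these by
positive powers.

Let $G$ be the identity component of the automorphism group of $X_K$. It is a
semisimple group over $K$, acting transitively on the geometric generic fibre.
After passing to a power, each $L_i|_{X_K}$ is $G$-linearized ([MFK], Corollary
1.6).

For large $a$ the higher direct images of $L_i^{\otimes a}$ vanish. Comparing
Euler characteristics on $X$ and on $C$ gives
\[
\deg f_*L_i^{\otimes a}=\frac{\ell_i^{d+1}}{(d+1)!}\,a^{d+1}+O(a^d).
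\]
Passing to a further power, we may thus assume that $W_i=f_*L_i$ has positive
degree and that $L_i$ embeds $X$ in $\PP(W_i)$. The generic fibre
$V_i=H^0(X_K,L_i)$ of $W_i$ is an absolutely irreducible representation of $G$,
by the Borel-Weil theorem.

The field $K$ has cohomological dimension one by Tsen's theorem, so $G$ has a
Borel subgroup defined over $K$ (a theorem of Steinberg; see [Se], III, \S2).
This subgroup contains a maximal torus defined over $K$, hence there is an
opposite Borel subgroup over $K$ as well. Let $\xi_1,\ldots,\xi_q$ be the union
of $K$-bases for the Lie algebras of the two unipotent radicals. These elements
generate the Lie algebra of $G$. They therefore act on each $V_i$ as nilpotent
endomorphisms with no common proper non-zero invariant subspace.

Each of the $\xi$'s defines an action of the additive group on $X_K$ and on the
line bundles $L_i|_{X_K}$. Choose a non-empty open set $U\subset C$ over which
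$f$ is smooth and to which these finitely many actions extend. Then
(\ref{word}) defines an algebraic family of automorphisms $g(s)$ of $f^{-1}(U)$
over $U$, lifted to the $L_i$, with $g(0)=1$. Choose $m$, $N$, $\sigma$ and $D$
so that Theorem \ref{ample} applies to all the $W_i$ at once, and put
$T=T_m^N$.

Let $X_j=X\times_CD_j$ for $0\leq j\leq N$. The variety $X_D$ is smooth over
$D$ above $U$ and \'etale over $X$ above $\Sigma$, so it is smooth. It is
connected because its fibres over $D$ are. We form $\Y$ by gluing the varieties
$X_j\times T$ along $X_0\times T$, using the open immersions
\[
X_0\times T\longrightarrow X_j\times T,\qquad
(x,s^1,\ldots,s^N)\longmapsto(g(s^j)x,s^1,\ldots,s^N).
\]
The part of $\Y$ above $D_j\times T$ is $X_j\times T$. Hence $\Y$ is proper
over $D\times T$, and smooth and proper over $T$. Clearly $Y_0=X_D$.

The pullbacks of $L_i$ glue in the same way to a line bundle on $\Y$. By
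Ehresmann's theorem, $H^*(\Y,\R)$ restricts isomorphically to the cohomology of
each fibre. The image of $\ell_i$ in $H^*(Y_\sigma,\R)$ is then the class of
the restriction $L_{i,\sigma}$ of this line bundle.

By construction the direct image of $L_{i,\sigma}$ on $D$ is $(W_i)_\sigma$.
Moreover $L_{i,\sigma}$ embeds $Y_\sigma$ in $\PP((W_i)_\sigma)$, since this
can be checked over each $D_j$. As $(W_i)_\sigma$ is ample, so is
$L_{i,\sigma}$.
\done

\section{The Hodge index theorem}
\label{hit}

We will use the mixed hard Lefschetz theorem ([DN], [C]): if $Y$ is a compact
K\"ahler manifold of dimension $k+m$ and $\eta_1,\ldots,\eta_m$ are K\"ahler
classes, then multiplication by $\eta_1\cdots\eta_m$ is injective on
$H^k(Y,\C)$. When the $\eta_i$ are equal this is the classical theorem, which
is all that is needed in \S\ref{rearr}.

\begin{thm}
\label{hodge}
Let $f:X\ra C$ be a family of flag varieties. The cone $\Pos(X)$ is convex.
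Let $0\leq k\leq d+1$ and $m=d+1-k$. For any
$\ell_0,\ell_1,\ldots,\ell_m\in\Pos(X)$ we have:

\noindent
{\em (a)} Multiplication by $\ell_1\cdots\ell_m$ is an isomorphism
$H^k(X,\C)\ra H^{k+2m}(X,\C)$.

\noindent
{\em (b)} If $p+q=k$ and $\alpha\in H^{p,q}(X)$ is a non-zero class with
$\ell_0\ell_1\cdots\ell_m\,\alpha=0$, then
\[
i^{p-q}(-1)^{k(k-1)/2}\int_X\alpha\,\ov\alpha\,\ell_1\cdots\ell_m>0.
\]
In particular, a relatively ample class satisfies hard Lefschetz and the
Hodge-Riemann relations in all degrees if and only if its height is positive.
\end{thm}
\pf Given finitely many classes in $\Pos(X)$, Theorem \ref{deform} provides a
ring homomorphism $H^*(X)\ra H^*(Y_\sigma)$ which makes them ample. It
multiplies integrals by the degree of $D\ra C$, so it is injective by
Poincar\'e duality. A convex combination of the given classes also becomes
ample, and thus has positive top power. This proves that $\Pos(X)$ is convex.
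The mixed hard Lefschetz theorem on $Y_\sigma$ shows that the map in (a) is
injective, and its source and target have the same dimension.

The homomorphism need not respect Hodge types, so we prove (b) on $X$ itself,
by continuity. Let $P\subset H^{p,q}(X)$ be the kernel of
$\ell_0\ell_1\cdots\ell_m$. Part (a) in degree $k-2$, for the product
$\ell_0^2\ell_1\cdots\ell_m$, shows that
\[
H^{p,q}(X)=P\oplus\ell_0H^{p-1,q-1}(X)
\]
and that $\dim P=h^{p,q}-h^{p-1,q-1}$. Hence $P$ varies continuously with
$(\ell_0,\ldots,\ell_m)$. The two summands are orthogonal for the hermitian
form in (b), which is non-degenerate on $H^{p,q}(X)$ by (a). The form is
therefore non-degenerate on $P$, and its signature there is constant on the
connected set $\Pos(X)^{m+1}$. It is positive definite when all the $\ell_i$
equal one ample class, by the classical Hodge-Riemann relations.

For the `only if' in the last assertion, note that the Hodge-Riemann relation
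in degree zero reads $\ell^{d+1}>0$.
\done

Since $h(\ell+c\eps)=h(\ell)+c$, the theorem can be restated as an inequality
for arbitrary relatively ample classes. Part (b) below says that the height of
a primitive class is at least the height of the variety.

\begin{cor}
\label{heights}
{\em (a)} The function $h$ is concave on the cone of relatively ample classes.

\noindent
{\em (b)} Let $\ell$ be relatively ample, $2p\leq d$ and $m=d+1-2p$. If
$\alpha\in H^{p,p}(X)$ is real and $\ell^m\alpha\in\eps H^*(X,\R)$, then
\[
(-1)^p\int_X\alpha^2\ell^m\ \geq\
m\,h(\ell)\,(-1)^p\int_X\alpha^2\ell^{m-1}\eps.
\]
\end{cor}
\pf (a) If $c<h(\ell)$ and $c'<h(\ell')$, then $\ell-c\eps$ and $\ell'-c'\eps$
lie in $\Pos(X)$, and hence so does their sum. Thus
$h(\ell+\ell')\geq h(\ell)+h(\ell')$, and $h$ is homogeneous of degree one.

(b) Write $\ell^m\alpha=\eps\beta$ and let $F$ be a general fibre. By hard
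Lefschetz on $F$ there is a unique $\gamma_0\in H^{2p-2}(F,\R)$ with
$\ell^{m+1}\gamma_0=(\ell\beta)|_F$. It is invariant under monodromy, and of
type $(p-1,p-1)$ because $F$ is a flag variety. By Deligne's invariant cycle
theorem ([D], 4.1.1) it is the restriction of a class $\gamma$ on $X$, which we
may take to be real and of the same type.

Put $\alpha'=\alpha-\eps\gamma$. Then $\ell^{m+1}\alpha'=0$ and
$\eps\ell^m\alpha'=0$, so $(\ell-c\eps)^{m+1}\alpha'=0$ for every $c$. For
$c<h(\ell)$, Theorem \ref{hodge}(b) gives
\[
0\leq(-1)^p\int_X\alpha'^{\,2}(\ell-c\eps)^m=
(-1)^p\int_X\alpha^2\ell^m-mc\,(-1)^p\int_X\alpha^2\ell^{m-1}\eps.
\]
Now let $c$ tend to $h(\ell)$.
\done

\noindent
{\bf Remark.} The hypothesis on the general fibre cannot be dropped. Consider
the bundle $\PP(\OO(-1)\oplus\OO(1)^{\oplus2})$ over $\PP^1$, with tautological
class $\eta$, and blow up the section given by the quotient $\OO(-1)$. If $Z$
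is the exceptional divisor, then $\eta^3=1$, $\eta^2Z=0$ and $\eta Z^2=1$. For
small $t>0$ the class $\ell=\eta-tZ$ is relatively ample of positive height.
However, the form $\int\alpha^2\ell$ is positive definite on the plane spanned
by $\eta$ and $Z$, contrary to the Hodge-Riemann relations in degree two.

\section{Cohomology rings of degenerating grassmannians}
\label{grass}

We first recall the description of the cohomology of a Grassmann bundle as an
exterior power (cf.\ [LT]). Let $B$ be a smooth projective variety whose
cohomology ring $R=H^*(B,\C)$ is concentrated in even degrees, and let $E$ be a
vector bundle of rank $n$ on $B$. Put
\[
P(y)=y^n+c_1(E)y^{n-1}+\cdots+c_n(E).
\]
Let $G(r,E)$ be the bundle of $r$-dimensional subspaces of $E$, with
tautological subbundle $S$, and let $y_1,\ldots,y_r$ be the Chern roots of
$S^*$. We write $p_s$ for the $s$-th power sum, so that $p_0$ is the number of
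variables.

\begin{prop}
\label{wedge}
There is an isomorphism of $R$-modules
\[
\Lambda^r_R\bigl(R[y]/(P)\bigr)\longrightarrow H^*(G(r,E),\C),\qquad
u_1\wedge\cdots\wedge u_r\longmapsto\frac{\det(u_j(y_i))}{\det(y_i^{j-1})}.
\]
Multiplication by $p_s(y_1,\ldots,y_r)$ corresponds to the derivation induced
by multiplication by $y^s$.
\end{prop}
\pf The formula identifies $\Lambda^r_RR[y]$ with the symmetric polynomials in
the $y_i$ over $R$, and at this level the last assertion is clear. These
polynomials map onto $H^*(G(r,E))$, which is free of rank $\binom nr$ over $R$.
In this ring the coefficients of the remainder of $P(y)$ upon division by
$\prod(y-y_i)$ vanish, because $S$ is a subbundle of $E$ (cf.\ [F], Example
14.6.6). If $u_1$ is a multiple of $P$, the quotient of determinants lies in
the ideal generated by these coefficients. We thus get a surjection between
free $R$-modules of the same rank.
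\done

Fix $0<r,r'<n$. Let $G'=G(r',n)$, with universal sequence
$0\ra S'\ra\OO^n\ra Q'\ra0$, and let $x_1,\ldots,x_{r'}$ be the Chern roots of
$S'^*$. On $B=G'\times\PP^1$ consider the divisor $B_0=G'\times\{0\}$ and the
vector bundle
\[
E=\mbox{Ker}\bigl(\OO(B_0)^{\oplus n}\longrightarrow Q'(B_0)|_{B_0}\bigr).
\]
The normal bundle of $B_0$ is trivial, and there are exact sequences
\begin{equation}
\label{hecke}
0\ra\OO^n\ra E\ra S'|_{B_0}\ra0,\qquad
0\ra Q'\ra E|_{B_0}\ra S'\ra0.
\end{equation}

For the rest of the paper $X=G(r,E)$. Away from $0$ the fibres of $X\ra\PP^1$
are $G(r',n)\times G(r,n)$, so this is a family of flag varieties, with
$d=r'(n-r')+r(n-r)$. It is the simplest of the convolution families of
Beilinson and Drinfeld (see [MV], \S5). Define
\[
\ell_\tau=p_1(x)+\tau\,p_1(y).
\]

\begin{prop}
\label{relample}
The class $\ell_\tau$ is relatively ample for $0<\tau<1$.
\end{prop}
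\pf By convexity we may assume $\tau$ is rational, and then only the fibre over
$0$ needs checking. There the line bundle $\det S^*\otimes\det Q'$, whose class
is $\ell_1$, is a quotient of the pullback of
$\Lambda^r(E|_{B_0})^*\otimes\det Q'$. By (\ref{hecke}), the latter bundle has
a filtration with graded pieces
\[
\Lambda^jS'^*\otimes\Lambda^{r-j}Q'^*\otimes\det Q'\ \simeq\
\Lambda^jS'^*\otimes\Lambda^{n-r'-r+j}Q'.
\]
These are globally generated, so $\ell_1$ is nef on the fibre. The class
$\ell_\tau$ is ample there for small $\tau>0$, hence for all $0<\tau<1$.
\done

From now on $V$ denotes a complex vector space with basis
$v_0,\ldots,v_{n-1}$, and $\rho$, $\rho'$ denote the actions of the Lie algebra
$\End(V)$ on $\Lambda^rV$ and $\Lambda^{r'}V$. Define $e\in\End(V)$ by
$ev_k=v_{k+1}$, where $v_n=0$. For $0\leq s<n$ let $q_s\in\End(V)$ send
$v_{n-1}$ to $v_{n-1-s}$ and the other basis vectors to zero. Give $v_k$ degree
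$k$, and grade
\[
H=\Lambda^{r'}V\otimes\Lambda^rV=H^0\oplus\cdots\oplus H^d
\]
so that $H^0$ is spanned by $\omega_{r'}\otimes\omega_r$, where
$\omega_r=v_0\wedge\cdots\wedge v_{r-1}$. Let $\eps$ have degree one, and put
$e_H=\rho'(e)\otimes1+1\otimes\rho(e)$.

\begin{thm}
\label{presentation}
The odd cohomology of $X$ vanishes. For each $\tau>0$ there is a graded
$\C[\eps]$-linear isomorphism $H^{2*}(X,\C)\simeq H\otimes\C[\eps]/(\eps^2)$
under which multiplication by $\ell_\tau$ becomes
\[
e_H-\eps\,\tau\sum_{s=0}^{n-1}\tau^s\,\rho'(e^s)\otimes\rho(q_s).
\]
\end{thm}
\pf Proposition \ref{wedge} over a point identifies $H^*(G')$ with
$\Lambda^{r'}V$, and $p_s(x)$ acts as $\rho'(e^s)$. The first sequence in
(\ref{hecke}) gives
\begin{equation}
\label{chern}
c(E)=\frac{c(S'(B_0))}{c(S')}=\prod_j\frac{1-x_j+\eps}{1-x_j}
=1+\eps\sum_{s\geq0}p_s(x).
\end{equation}
The relation $P(y)=0$ thus reads
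\[
y^n=-\eps\sum_{s=0}^{n-1}p_s(x)\,y^{n-1-s}.
\]
Identify $R[y]/(P)$ with $R\otimes V$ by sending $y^k$ to $v_k$ for $k<n$. Then
$y$ acts as $e-\eps\sum_sp_s(x)q_s$. A second application of Proposition
\ref{wedge} shows that $\ell_\tau$ acts on $H\otimes\C[\eps]/(\eps^2)$ as
\[
\rho'(e)\otimes1+\tau\,(1\otimes\rho(e))
-\eps\,\tau\sum_s\rho'(e^s)\otimes\rho(q_s).
\]
Finally, conjugate in the second factor by the automorphism
$v_k\mapsto\tau^{-k}v_k$ of $V$. This changes $e$ into $\tau^{-1}e$ and $q_s$
into $\tau^sq_s$.
\done

\section{A rearrangement inequality}
\label{rearr}

Give $V$ a hermitian metric for which the $v_k$ are orthogonal and
$\|v_k\|^2=k(n-k)\|v_{k-1}\|^2$. Then $e$ and its adjoint generate a copy of
${\mathfrak{sl}}_2$, and $V$ is its irreducible representation of dimension
$n$. By the Clebsch-Gordan rule,
\[
\End(V)=\g_0\oplus\g_1\oplus\cdots\oplus\g_{n-1},
\]
where $\g_s$ is irreducible of dimension $2s+1$, with highest weight vector
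$e^s$. The $\g_s$ are closed under taking adjoints and mutually orthogonal for
the trace form.

Choose a basis $\{M_{s,a}\}$ of $\g_s$ consisting of hermitian operators,
orthonormal for the trace form. The tensor
$\Omega_s=\sum_aM_{s,a}\otimes M_{s,a}$ does not depend on this choice. For
real $\tau$ we define a self-adjoint operator on $H$ by
\[
K_\tau=\sum_{s=0}^{n-1}\frac{\tau^s}{2s+1}\,(\rho'\otimes\rho)(\Omega_s).
\]
It commutes with ${\mathfrak{sl}}_2$. Since $H^p$ is the weight space of weight
$2p-d$, the vector $\omega_{r'}\otimes\omega_r$ is an eigenvector of $K_\tau$;
call its eigenvalue $\kappa_0$.

\begin{thm}
\label{riesz}
For $0\leq\tau\leq1$, the largest eigenvalue of $K_\tau$ on
$\Lambda^{r'}V\otimes\Lambda^rV$ is its eigenvalue $\kappa_0$ on
$\omega_{r'}\otimes\omega_r$.
\end{thm}
\pf By continuity we may assume $0<\tau<1$. Write the operator of Theorem
\ref{presentation} as $e_H+\eps\Theta$. We begin by bringing it to a normal
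form, by a change of splitting as in [KT], Theorem 1.

The ${\mathfrak{sl}}_2$-invariants in $\g_s\otimes\End(V)$ are spanned by
$\Omega_s$. The invariant functional $A\otimes A'\mapsto\Tr(AA')$ takes the
value $2s+1$ on $\Omega_s$ and the value $1$ on $e^s\otimes q_s$. So the
invariant component of $e^s\otimes q_s$ is $\Omega_s/(2s+1)$, and the invariant
component of $\Theta\in\End(H)$ is $-\tau K_\tau$.

A vector of weight zero in a non-trivial irreducible representation of
${\mathfrak{sl}}_2$ lies in the image of the raising operator. Hence
$\Theta+\tau K_\tau=[e_H,\Phi]$ for an operator $\Phi$ of degree $-1$, and
\[
e_H+\eps\Theta=(1+\eps\Phi)^{-1}(e_H-\eps\tau K_\tau)(1+\eps\Phi).
\]
We may therefore choose the isomorphism in Theorem \ref{presentation} so that
$\ell_\tau$ acts as $e_H-\eps\tau K_\tau$. Applying its $(d+1)$-st power to
$H^0$ gives
\[
\ell_\tau^{d+1}=-(d+1)\,\tau\kappa_0\,\ell_\tau^d\,\eps,
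\qquad\mbox{that is,}\qquad h(\ell_\tau)=-\tau\kappa_0.
\]

Now let $\kappa$ be any eigenvalue of $K_\tau$; it is real. Its eigenspace is a
subrepresentation of $H$, so contains a lowest weight vector $v\in H^p$, with
$2p\leq d$ and $e_H^{d+1-2p}v=0$. The class $\ell=\ell_\tau+\tau\kappa\eps$
acts on this eigenspace as $e_H$. Thus $\ell^{d+1-2p}v=0$, and hard Lefschetz
fails for $\ell$ in degree $2p$.

By Proposition \ref{relample} the class $\ell$ is relatively ample. Theorem
\ref{hodge}(a) therefore forces $h(\ell)=\tau(\kappa-\kappa_0)\leq0$.
\done

For $A\in\End(V)$, let $A_s$ denote its component in $\g_s$. If $A$ is
hermitian with eigenvalues $a_1\geq\cdots\geq a_n$, define its {\em decreasing
rearrangement} by $A^\downarrow v_k=a_{k+1}v_k$. Note also that the formula for
$K_\tau$ makes sense for any two representations $\rho'$, $\rho$ of $GL(V)$.

\begin{cor}
\label{general}
Let $0\leq\tau\leq1$.

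\noindent
{\em (a)} On the tensor product of two irreducible polynomial representations
of $GL(V)$, the largest eigenvalue of $K_\tau$ is attained on the product of
the highest weight vectors for the flag
$\langle v_0\rangle\subset\langle v_0,v_1\rangle\subset\cdots$.

\noindent
{\em (b)} For any hermitian operators $A$ and $B$ on $V$,
\[
\sum_{s=0}^{n-1}\frac{\tau^s}{2s+1}\Tr(A_sB_s)\ \leq\
\sum_{s=0}^{n-1}\frac{\tau^s}{2s+1}\Tr\bigl((A^\downarrow)_s(B^\downarrow)_s\bigr).
\]
\end{cor}
\pf (a) Each representation embeds in a tensor product of exterior powers of
$V$, with highest weight vector a product of the $\omega_r$. On the ambient
space $K_\tau$ is the sum of the corresponding operators for pairs of exterior
powers. Theorem \ref{riesz} applies to each summand, except those involving
$\Lambda^nV$, which are scalars.

(b) Suppose first that $A$ and $B$ are orthogonal projections of ranks $r'$ and
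$r$. Let $w'$ and $w$ be unit vectors spanning the top exterior powers of their
images. Then $\langle\rho(M)w,w\rangle=\Tr(MB)$, and similarly for $w'$. The
left hand side is therefore $\langle K_\tau(w'\otimes w),w'\otimes w\rangle$,
and the right hand side is $\kappa_0$.

In general write $A=a_n+\sum_{k<n}(a_k-a_{k+1})\Pi_k$, with $\Pi_k$ an
orthogonal projection of rank $k$. Replacing each $\Pi_k$ by
$\Pi_k^\downarrow$ gives $A^\downarrow$. Do the same for $B$ and expand both
sides. The terms containing a scalar operator depend only on traces, so they
agree.
\done

\noindent
{\bf Remark.} The spaces $\g_s$ are the matrix analogues of spherical
harmonics. On the unit sphere with its invariant probability measure,
multiplying harmonics of degree $s$ by $\tau^s/(2s+1)$ is integration against
the Newton kernel $1/|x-\tau y|$. The classical counterpart of Corollary
\ref{general}(b) is thus the Riesz inequality for this kernel, a case of the
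theorem of Baernstein and Taylor [BT]. Related one-particle rearrangement
theorems, for Gaussian channels and for Husimi functions, are proved in [DTG]
and [A]. Theorem \ref{riesz} concerns all vectors of
$\Lambda^{r'}V\otimes\Lambda^rV$, and not only the decomposable ones. In
physical terms, two species of fermions in the lowest Landau level which
attract each other through $K_\tau$ have a pair of concentric droplets as a
ground state.

\medskip
\noindent
{\bf Remark.} The proof of Theorem \ref{riesz} needs classes which are not nef.
Take $r=r'$ and fix a point of $G'$. Over the corresponding line in $B$ we have
$E\simeq\OO(1)^{\oplus r}\oplus\OO^{\oplus(n-r)}$, and the first summand gives
a section of $X\ra\PP^1$ on which $\ell_\tau$ has degree $-\tau r$. So
$\ell_\tau+\tau\kappa\eps$ is not nef for any $\kappa<r$. On the other hand, if
$\Pi$ is the projection onto $\langle v_0,\ldots,v_{r-1}\rangle$, then
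\[
\kappa_0=\sum_s\frac{\tau^s}{2s+1}\Tr(\Pi_s^2)<\sum_s\Tr(\Pi_s^2)=r.
\]

\medskip
\noindent
{\bf Remark.} Let us return to $\Spec\Z$. By [T], Proposition 3 and Theorem 6,
the tautological bundles on the arithmetic grassmannian satisfy
\[
\wh c(\ov S)\,\wh c(\ov Q)=1-\sum_s\HH_s\,a(p_s(y)),\qquad
-\HH_s=\int_0^1\frac{\tau^s-1}{1-\tau}\,d\tau,
\]
where $\HH_s=1+\frac12+\cdots+\frac1s$ and $a$ is the inclusion of harmonic
forms in the Arakelov Chow ring. Comparison with (\ref{chern}) shows that the
infinite prime acts formally like a superposition of the modifications
(\ref{hecke}), but taken along $S$ itself. The analogue of Theorem \ref{hodge}
for arithmetic grassmannians would call for a version of Theorem \ref{riesz} in
which both factors of $\Omega_s$ act on the {\em same} exterior power. We know
of no complex family which produces that operator, and we leave the question
open.

\end{document}
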